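# Leray's structure theorem for a rigid body in a viscous fluid with arbitrary finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rigid body of arbitrary shape moving freely in a Navier–Stokes fluid that fills its exterior in $\mathbb R^3$. For every datum of finite energy $E$ we construct a weak solution satisfying the strong energy inequality. Every such solution is regular outside a set of times of zero $\frac12$-dimensional Hausdorff measure, contained in $(0,CE^2]$. We also prove weak–strong uniqueness without weighted assumptions, and sharp algebraic decay of the energy for large data. This settles the questions left open by Maremonti and Palma (2026).

## 1. Introduction

### 1.1 Setting

Let $\mathcal B\subset\mathbb R^3$ be the closure of a bounded $C^3$ domain with connected exterior $\Omega$. The body has mass $m>0$ and a symmetric positive definite inertia tensor $I$. In the frame attached to the body, the equations are

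$$
\begin{cases}
\partial_tu+(u-\xi-\omega\times x)\cdot\nabla u+\omega\times u=\Delta u-\nabla\pi,\quad \operatorname{div}u=0&\text{in }\Omega,\\
u=\xi+\omega\times x&\text{on }\partial\Omega,\\
m\xi'+m\,\omega\times\xi=-\int_{\partial\Omega}\mathbb T\nu,\qquad I\omega'+\omega\times I\omega=-\int_{\partial\Omega}x\times\mathbb T\nu .
\end{cases}\tag{1}
$$

Here $\mathbb T=2\mathbb Du-\pi\,\mathrm{Id}$, $\mathbb Du$ is the symmetric gradient, and $\nu$ is the outer normal of $\Omega$.

We extend velocities to $\mathcal B$ by their rigid part. Let

$$H=\{u\in L^2(\mathbb R^3):\ \operatorname{div}u=0,\ \ u=\bar u\text{ on }\mathcal B\text{ for some }\bar u=\xi_u+\omega_u\times x\}.$$

Let $V=H\cap H^1(\mathbb R^3)$, and let $V_c$ consist of the compactly supported elements of $V$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|_p$ refer to Lebesgue spaces on $\mathbb R^3$. We give $H$ the scalar product

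$$\langle u,v\rangle=\int_\Omega u\cdot v+m\,\xi_u\cdot\xi_v+I\omega_u\cdot\omega_v .$$

Its norm $\|\cdot\|$ is equivalent to $\|\cdot\|_2$. Put $a(u,v)=(\nabla u,\nabla v)$, which equals $2\int_\Omega\mathbb Du:\mathbb Dv$ on $V$. Let $A$ be the nonnegative self-adjoint operator in $H$ associated with the form $a$ on $V$. Finally, put

$$L_\omega u=\omega\times u-(\omega\times x)\cdot\nabla u,$$

$$b(w,u,\varphi)=\int_\Omega\big[(w-\xi_w)\cdot\nabla u+L_{\omega_w}u\big]\cdot\varphi+m(\omega_w\times\xi_u)\cdot\xi_\varphi+(\omega_u\times I\omega_w)\cdot\omega_\varphi .$$

**Definition.** A *weak solution* on $[0,T]$ is a weakly continuous $u:[0,T]\to H$ with $u\in L^2(0,T;V)$ and

$$\frac d{dt}\langle u,\varphi\rangle+a(u,\varphi)+b(u,u,\varphi)=0\qquad\text{for all }\varphi\in V_c .$$

It is *strong* if, in addition,

$$u\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\qquad \partial_tu+L_{\omega_u}u\in L^2(0,T;H).$$

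A *Leray solution* is a weak solution on every $[0,T]$ that satisfies the *strong energy inequality*:

$$\|u(t)\|^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|^2\qquad\text{for all }t\ge s,\tag{2}$$

for $s=0$ and for almost every $s>0$. A time $t>0$ is *singular* if $u$ is strong on no interval $[t-\varepsilon,t+\varepsilon]$. The set of singular times is denoted by $\Sigma$.

The space $V_c$ is dense in $H$ and in $V$. Each of its elements is an $H^1$-limit of smooth solenoidal fields that are rigid near $\mathcal B$ and supported in a fixed ball (see [3]). So our weak solutions are weak solutions in the sense of [15]. Our strong solutions are the "regular solutions" of [15]; see §2.3.

### 1.2 Previous results

Weak solutions satisfying (2) for $s=0$ go back to Serre [21]. Local strong solutions are due to Galdi and Silvestre [7]. Well-posedness in classes defined by a local change of variables is proved in [1, 8].

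For *small* data, global strong solutions and their large-time behaviour are studied in [1, 2, 5, 6, 13]. In particular, Galdi and Maremonti [6] prove $\|u(t)\|\to0$ for data small in $H^1$. They obtain the rate $t^{-(2-p)/(4p)}$ if also $u_0\in L^p$, $1<p<2$.

For (1), Maremonti and Palma [14] prove weak–strong uniqueness under a weighted integrability condition on the gradient of the strong solution. For a bounded container, see [17].

To my knowledge, the best partial regularity result for (1) is the main theorem of Maremonti and Palma [15]. It assumes

$$u_0\in V,\qquad |x|\nabla u_0\in L^2(\Omega),\qquad\operatorname{curl}u_0\in L^1(\Omega).\tag{3}$$

It produces one weak solution that satisfies (2) for $s=0$ and is regular on $(0,\theta_0)\cup(\theta,\infty)$. Here $\theta\le\exp(2\|u_0\|^2/\chi_0)-1$, where $\chi_0$ depends on $\|u_0\|$ and $\|\operatorname{curl}u_0\|_1$. This solution satisfies $\|u(t)\|=O(t^{-\alpha})$ for $\alpha<1/12$.

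The authors of [15] leave open the strong energy inequality, strong $L^2$ convergence of approximate solutions, uniqueness in their class without weights, and regularity on $(\theta_0,\theta)$.

### 1.3 New results

Below, $\kappa>0$ depends only on $\mathcal B$, $m$ and $I$.

**Theorem 1 (structure theorem).** *For every $u_0\in H$ there is a Leray solution with $u(0)=u_0$. Every Leray solution, with $E=\|u_0\|^2>0$, has the following properties.*

**(a)** *The set $\Sigma\cup\{0\}$ is compact and contained in $[0,E^2/(16\kappa)]$.*

**(b)** *As $r\to0$, $\Sigma$ can be covered by $o(r^{-1/2})$ intervals of length $r$. In particular, $\mathcal H^{1/2}(\Sigma)=0$.*

**(c)** *If $t\in\Sigma$, then $\|\nabla u(s)\|_2^4\ge\kappa/(t-s)$ for a.e. $s<t$, and also for $s=0$ if $u_0\in V$. The lengths $\ell_j$ of the bounded components of $(0,\infty)\setminus\Sigma$ satisfy $\sum_j\ell_j^{1/2}\le E/(4\sqrt\kappa)$.*

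**(d)** *For $t\ge E^2/\kappa$,*

$$\|\nabla u(t)\|_2^2+\int_t^\infty\|Au\|^2\le\frac{4\|u(t/2)\|^2}{t}.\tag{4}$$

By (2) and weak continuity, $u(t)\to u_0$ in $H$ as $t\to0$. Thus Theorem 1 removes all three hypotheses (3), covers the whole time axis, and replaces the exponential bound by Leray's bound $CE^2$. As in the classical case, nothing is claimed for weak solutions that do not satisfy the strong energy inequality.

**Theorem 2 (strong solutions).**

**(a)** *Let $v_0\in V$ and $0<T<\infty$ satisfy*

$$\min\big\{T\|\nabla v_0\|_2^4,\ \|v_0\|^2\|\nabla v_0\|_2^2\big\}\le\kappa .$$

*Then there is a strong solution on $[0,T]$ with $v(0)=v_0$ and*

$$\|\nabla v(t)\|_2^2+\int_0^t\|Av\|^2\le2\|\nabla v_0\|_2^2,\qquad 0\le t\le T.\tag{5}$$

**(b)** *Every strong solution satisfies the energy equality. It coincides with every weak solution that has the same datum and satisfies (2) for $s=0$.*

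For a weak solution $u$, the orientation $\Lambda_u\in SO(3)$ and the position $\eta$ of the body are given by

$$\Lambda_u'=\Lambda_u[\omega_u],\qquad\eta'=\Lambda_u\xi_u,\qquad\Lambda_u(0)=\mathrm{Id},\qquad\eta(0)=0,$$

where $[\omega]x=\omega\times x$. The velocity in the laboratory frame is $\tilde u(t,X)=\Lambda_uu(t,\Lambda_u^T(X-\eta))$. Let $e^{t\Delta}$ be the heat semigroup on $\mathbb R^3$.

**Theorem 3 (decay).** *Every Leray solution satisfies $\|u(t)\|\to0$ as $t\to\infty$. Suppose that $\|e^{t\Delta}u_0\|_2=O(t^{-\alpha})$ with $0<\alpha\le3/4$. Then*

$$\|u(t)\|+t^{1/2}\|\nabla u(t)\|_2=O(t^{-\alpha}).$$

*If $\alpha<3/4$, then moreover $\|\tilde u(t)-e^{t\Delta}u_0\|_2=o(t^{-\alpha})$. The orientation $\Lambda_u(t)$ converges as $t\to\infty$, and so does $\eta(t)$ if $\alpha>1/4$.*

So for $\alpha<3/4$ the rate is exact whenever it is exact for the heat flow. For $u_0\in H\cap L^p$ with $1\le p<2$, we get $\alpha=3(2-p)/(4p)$. This is three times the exponent in [6], and no smallness is needed. Under (3) we have $|\hat u_0(k)|\le C/|k|$, which gives $\alpha=1/4$ in place of $\alpha<1/12$.

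### 1.4 Method

The difficulty is the unbounded coefficient in $L_\omega$. We use that $L_\omega$ generates rotations, and we choose cut-offs that commute with rotations. There are three main ingredients.

- An elliptic estimate for $A$ without lower-order term (Lemma 4). It yields Leray's differential inequality in its homogeneous form.
- A symmetric solenoidal cut-off at infinity (Lemma 5). It yields strong $L^2$ compactness without any pressure estimate.
- A comparison of two solutions in which only the far field of the strong solution is rotated (§5).

Several ideas are borrowed. The overall strategy is Leray's [12], and the counting in §6 follows [11, 18, 19]. Yosida smoothing is used as in [16]. Cancellations of the rotation term in gradient estimates appear in [5, 7]. Transporting one solution to the geometry of the other is the idea of [9, 17]. The decay proof is a variant of Fourier splitting [20, 22].

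## 2. Preliminaries

Let $B_r=\{|x|<r\}$. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ changes $(\mathcal B,m,I)$ into $(\mathcal B/\lambda,m/\lambda^3,I/\lambda^5)$ and preserves all the statements. We therefore assume $\mathcal B\subset B_1$. By Sobolev's inequality,

$$|\xi_u|+|\omega_u|+\|u\|_{H^1(B_3)}\le C\|\nabla u\|_2\qquad(u\in V).\tag{6}$$

We use two classical results.

**(S)** ([10, Lemma 1]; see also [4, Chapter V].) Let $v\in H_0^1(\Omega)$ be solenoidal and let $g\in L^2(\Omega)$. Suppose $a(v,\phi)=(g,\phi)$ for all solenoidal $\phi\in C_c^\infty(\Omega)$. Then $v\in H^2(\Omega)$ and
$$\|\nabla^2v\|_{L^2(\Omega)}\le C\big(\|g\|_{L^2(\Omega)}+\|\nabla v\|_{L^2(\Omega)}\big).$$

**(B)** (Bogovskiĭ; [4, §III.3].) On the shell $S=B_3\setminus\overline{B_2}$, the divergence has a linear right inverse $\mathfrak B$ on functions of mean zero. It is bounded from $L^2(S)$ to $H^1_0(S)$ and from $H_0^1(S)$ to $H_0^2(S)$.

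### 2.1 Rotations

For $Q\in SO(3)$ put $Q_*f(x)=Qf(Q^Tx)$. This action preserves solenoidality, the form $a$, and the $L^2$ norm on every rotation-invariant set. We have $\frac d{ds}(e^{s[\omega]})_*f=(e^{s[\omega]})_*L_\omega f$. Writing $Q=e^{[\sigma]}$ with $|\sigma|\le C|Q-\mathrm{Id}|$ and integrating in $s$ gives

$$\|Q_*f-f\|_{L^2(B_3)}\le C|Q-\mathrm{Id}|\,\|f\|_{H^1(B_3)}.\tag{7}$$

For a weak solution $u$, write $D_u=\partial_t+L_{\omega_u}$. Then

$$\partial_t\big((\Lambda_u)_*f\big)=(\Lambda_u)_*D_uf.\tag{8}$$

For $u\in V$, the field $L_\omega u\in L^2_{\rm loc}(\mathbb R^3)$ is solenoidal. On $\mathcal B$ it equals the rigid field $\omega\times\xi_u+(\omega\times\omega_u)\times x$. Hence, for $w,u,\varphi\in V$ with $u$ or $\varphi$ compactly supported,

$$b(w,u,\varphi)=\langle L_{\omega_w}u,\varphi\rangle+b_0(w,u,\varphi),\tag{9}$$

where

$$b_0(w,u,\varphi)=\int_\Omega\big((w-\xi_w)\cdot\nabla u\big)\cdot\varphi+\big(\omega_u\times I\omega_w-I(\omega_w\times\omega_u)\big)\cdot\omega_\varphi$$

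is bounded on $V\times V\times V$. Since $w-\bar w$ is solenoidal and vanishes on $\partial\Omega$, we also have, for the same $w,u,\varphi$,

$$b(w,u,\varphi)=-b(w,\varphi,u).\tag{10}$$

### 2.2 Near and far fields

Replacing $\mathfrak Bg$ by its Haar average $\int_{SO(3)}Q_*\mathfrak B(g\circ Q)\,dQ$, we may assume that $\mathfrak B$ commutes with rotations. Fix a radial $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_2}$. Put $\chi=1-\zeta$. For solenoidal $f\in L^2_{\rm loc}(\mathbb R^3)$ we have $\int f\cdot\nabla\zeta=0$, so we can define

$$Nf=\zeta f-\mathfrak B(f\cdot\nabla\zeta),\qquad Ff=f-Nf.$$

Both fields are solenoidal. The field $Nf$ vanishes outside $B_3$, and $Ff$ vanishes on $B_2$. By (B),

$$\|Nf\|_{H^k}\le C\|f\|_{H^k(B_3)}\quad(k=0,1,2),\qquad\|\nabla^2Ff\|_2\le C\big(\|\nabla^2f\|_{L^2(\Omega)}+\|f\|_{H^1(B_3)}\big).\tag{11}$$

For $R\ge1$ put $N_Rf=\big(N[f(R\,\cdot)]\big)(\cdot/R)$. By scaling,
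$$\|f-N_Rf\|_{H^k}\le C\|f\|_{H^k(|x|>2R)}\qquad(k=0,1).$$
So $N_R$ tends strongly to the identity on $H$ and on $V$. The operators $N$, $F$ and $N_R$ commute with rotations, and hence with $L_\omega$ and $D_u$.

### 2.3 Strong solutions

Let $v$ be strong on $[0,T]$. Since $|L_\omega v|\le|\omega|(|v|+|x||\nabla v|)$, we have $(1+|x|)^{-1}\partial_tv\in L^2(0,T;L^2)$. In particular, $\xi_v,\omega_v\in H^1(0,T)$. By (9) and density, for a.e. $t$,

$$\langle D_vv,\varphi\rangle+b_0(v,v,\varphi)+a(v,\varphi)=0\qquad(\varphi\in V).\tag{12}$$

De Rham's theorem gives a pressure with

$$\nabla\pi=\Delta v-D_vv-(v-\xi_v)\cdot\nabla v\in L^2(0,T;L^2(\Omega)).$$

We normalize it by $\int_S\pi=0$. Integrating by parts in (12) then gives the two body equations. So (1) holds almost everywhere.

Next, $Nv\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$. By (8), $(\Lambda_v)_*Fv$ lies in the same space over $\mathbb R^3$. Both are therefore continuous with values in $H^1$, and so $v\in C([0,T];V)$.

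Thus $v$ is regular in the sense of [15]. Conversely, a regular solution is strong, because the equations give $D_vv\in L^2(0,T;H)$.

## 3. Two stationary lemmas

The first lemma has no term $\|\nabla u\|_2$ on its right-hand side. The reason is that a free body does not obstruct a constant flow.

**Lemma 4.** *For $u\in D(A)$,*

$$\|\nabla^2u\|_{L^2(\Omega)}+\|\nabla u\|_6\le C\|Au\|.\tag{13}$$

*Consequently, with $\mu(u)=\|\nabla u\|_2^{1/2}\|Au\|^{1/2}$,*

$$\|u\|_\infty+|\xi_u|+|\omega_u|+\|u\|_{H^1(B_3)}\le C\mu(u).\tag{14}$$

*Proof.* Let $f=Au$. By the Riesz theorem there is $\tilde f\in H$ with $(\tilde f,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in H$, and $\|\tilde f\|_2\le C\|f\|$. For $0<\lambda\le1$ put

$$U=(\lambda-\Delta)^{-1}(\tilde f+\lambda u)\in H^2(\mathbb R^3),\qquad\delta=\|f\|+\lambda\|u\|.$$

Then $U$ is solenoidal, $\|\nabla^2U\|_2+\|\nabla U\|_6\le C\delta$, and

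$$a(u-U,\varphi)+\lambda(u-U,\varphi)=0\qquad(\varphi\in V).\tag{15}$$

Let $c$ be the mean of $U$ over $B_3$, and let $e=N(U-c)$. By Poincaré's inequality and (11), $\|e\|_{H^2}\le C\delta$. Since $U-e=c$ on $B_2$, the field $d=u-U+e$ belongs to $V$. Taking $\varphi=d$ in (15) gives

$$a(d,d)+\lambda(d,d)=a(e,d)+\lambda(e,d).$$

Hence $\|\nabla d\|_2\le\|e\|_{H^1}\le C\delta$. By (6) and (11), also $\|N\bar d\|_{H^2}\le C\delta$.

Write $u=v+W$, where $v=d-N\bar d$ and $W=U-e+N\bar d$. Then
$$\|\nabla^2W\|_2+\|\nabla W\|_6+\|\nabla v\|_2\le C\delta .$$
The field $v$ vanishes on $\mathcal B$ and satisfies the hypothesis of (S) with $g=f+\Delta W$. Hence $\|\nabla v\|_{H^1(\Omega)}\le C\delta$, and so $\|\nabla v\|_6\le C\delta$. Letting $\lambda\to0$ proves (13).

Estimate (14) follows from the Gagliardo–Nirenberg inequality $\|u\|_\infty\le C\|u\|_6^{1/2}\|\nabla u\|_6^{1/2}$ and from $\|\nabla u\|_3\le\|\nabla u\|_2^{1/2}\|\nabla u\|_6^{1/2}$. ∎

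Let $L^2_\sigma$ be the space of solenoidal fields in $L^2(\mathbb R^3)$, and let $\chi_R=\chi(\cdot/R)$.

**Lemma 5.** *The operators*

$$K_Rf=\operatorname{curl}\big(\chi_R(-\Delta)^{-1}(\chi_R\operatorname{curl}f)\big),\qquad R\ge1,$$

*are uniformly bounded, symmetric and nonnegative on $L^2_\sigma$, and they commute with rotations. The field $K_Rf$ vanishes on $B_{2R}$, and $K_Rf\to0$ in $L^2$ as $R\to\infty$. Moreover,*

$$K_Rf=\chi_R^2f+G_Rf,\qquad\|\nabla G_Rf\|_2\le CR^{-1}\|f\|_2,$$

*where $G_R:L^2_\sigma\to L^2$ is compact. In particular, $K_RV\subset V$.*

*Proof.* By scaling, it suffices to prove the bounds and the compactness for $R=1$.

Since $\dot H^1(\mathbb R^3)\subset L^6$, multiplication by $\chi$ is bounded on $\dot H^1$ and, by duality, on $\dot H^{-1}$. So $\Psi=(-\Delta)^{-1}(\chi\operatorname{curl}f)$ satisfies $\|\Psi\|_6+\|\nabla\Psi\|_2\le C\|f\|_2$, and

$$(K_1f,g)=(\chi\operatorname{curl}f,\chi\operatorname{curl}g)_{\dot H^{-1}}.$$

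This gives boundedness, symmetry and nonnegativity. The support property and the commutation with rotations are clear from the definition. If $f$ has compact support, then $K_Rf=0$ for large $R$. By density, $K_R\to0$ strongly.

Now use $\chi\operatorname{curl}f=\operatorname{curl}(\chi f)-\nabla\chi\times f$ and $\operatorname{curl}\operatorname{curl}=-\Delta+\nabla\operatorname{div}$. They give

$$G_1f=\nabla\chi\times\Psi+\chi\nabla(-\Delta)^{-1}(f\cdot\nabla\chi)-\chi\operatorname{curl}(-\Delta)^{-1}(\nabla\chi\times f).$$

The two densities are supported in $S$, so their norms in $L^1\cap L^2$ are at most $C\|f\|_2$. Hence $\|G_1f\|_{H^1}\le C\|f\|_2$, and $|G_1f(x)|\le C|x|^{-2}\|f\|_2$ for $|x|\ge4$. Compactness follows from Rellich's theorem. ∎

## 4. Construction of solutions

This section proves the existence statement in Theorem 1, and Theorem 2(a).

### 4.1 The approximate problem

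For $0<h\le1$ we replace $L_\omega$ by a difference quotient on the rotation group:

$$L^h_\omega=\sum_{j=1}^3\omega_j\,\frac{(e^{h[e_j]})_*-(e^{-h[e_j]})_*}{2h}.$$

This operator is bounded on $L^2$ and on $H^1$. It is skew on $L^2$ of every rotation-invariant set, and skew for the form $a$. It preserves solenoidality and commutes with $K_R$. Since $L^h_{e_j}f=\frac1{2h}\int_{-h}^h(e^{s[e_j]})_*L_{e_j}f\,ds$, for $f\in H^1(B_r)$ we have

$$\|L^h_\omega f\|_{L^2(B_r)}\le C_r|\omega|\,\|f\|_{H^1(B_r)},\qquad L^h_\omega f\to L_\omega f\ \text{ in }L^2(B_r)\text{ as }h\to0.\tag{16}$$

Let $b_h$ be obtained from $b$ by replacing $L_{\omega_w}u$ with $L^h_{\omega_w}u$ in the region $|x|>1$ only. For $w\in D(A)$, $u\in V$ and $\varphi\in H$, estimates (6), (11) and (16) give

$$\big|b_h(w,u,\varphi)-\langle L^h_{\omega_w}Fu,\varphi\rangle\big|\le C\|w\|_\infty\|\nabla u\|_2\|\varphi\|,\tag{17}$$

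with $C$ independent of $h$. Note that $L^h_\omega Fu$ belongs to $V$ and vanishes on $B_2$. Since $\omega\times x$ is tangent to $\partial B_1$, integration by parts gives

$$b_h(w,u,u)=\frac12\int_{\partial\Omega}|u|^2(w-\bar w)\cdot\nu=0 .$$

Let $J_h=(1+hA)^{-1}$. It increases none of $\|u\|$, $\|\nabla u\|_2$, $\|Au\|$, and it tends strongly to the identity on $H$. Define $M_h:V\to H$ by $\langle M_h(u),\varphi\rangle=b_h(J_hu,u,\varphi)$. By (14) and (17), $M_h$ is a bounded quadratic map with $\|M_h(u)\|\le C_h\|u\|\|u\|_{H^1}$.

By the contraction principle, the problem

$$u_h'+Au_h+M_h(u_h)=0,\qquad u_h(0)=J_hu_0,\tag{18}$$

has a local solution in $H^1(0,T;H)\cap L^2(0,T;D(A))$. It satisfies

$$\|u_h(t)\|^2+2\int_s^t\|\nabla u_h\|_2^2=\|u_h(s)\|^2\le\|u_0\|^2.\tag{19}$$

Also $\frac d{dt}\|\nabla u_h\|_2^2\le\|M_h(u_h)\|^2\le C_h\|u_0\|^2\|u_h\|_{H^1}^2$. So the $V$ norm cannot blow up, and the solution is global. We write $w_h=J_hu_h$.

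### 4.2 Local compactness

For fixed $\varphi\in V_c$ we have $|b_h(w_h,u_h,\varphi)|\le C_\varphi\|w_h\|_3\|u_h\|_{H^1}$. So $\frac d{dt}\langle u_h,\varphi\rangle$ is bounded in $L^{4/3}(0,T)$. By the Arzelà–Ascoli theorem and a diagonal argument, along a sequence $h\to0$,

$$u_h(t)\rightharpoonup u(t)\text{ in }H\text{ for every }t,\qquad u_h\rightharpoonup u\text{ in }L^2(0,T;V)\text{ for every }T,$$

and $u$ is weakly continuous.

By compact embedding and dominated convergence, $u_h\to u$ in $L^2(0,T;H^{-1}(B_r))$. Ehrling's inequality upgrades this to $L^2(0,T;L^2(B_r))$. Passing to a further subsequence,

$$u_h(t)\to u(t)\quad\text{in }L^2_{\rm loc}(\mathbb R^3)\text{ for a.e. }t.\tag{20}$$

### 4.3 No energy escapes to infinity

Test (18) with $K_Ru_h$, which vanishes on $B_2$. The operator $L^h_\omega$ is skew and commutes with the symmetric operator $K_R$. Therefore $(L^h_\omega u_h,K_Ru_h)=0$. With $\beta_h=w_h-\xi_{w_h}$, we obtain

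$$\frac12\frac d{dt}(K_Ru_h,u_h)=-a(u_h,K_Ru_h)-(\beta_h\cdot\nabla u_h,K_Ru_h).$$

By Lemma 5, $-a(u_h,K_Ru_h)\le CR^{-1}\|u_h\|_2\|\nabla u_h\|_2$. Also,

$$
\begin{aligned}
-(\beta_h\cdot\nabla u_h,K_Ru_h)&=\frac12\int|u_h|^2\,\beta_h\cdot\nabla\chi_R^2+(\beta_h\cdot\nabla G_Ru_h,u_h)\\
&\le CR^{-1}\|u_h\|_2\,\big\||\beta_h||u_h|\big\|_2\le CR^{-1}\|u_0\|\,\|u_h\|_{H^1}^2 .
\end{aligned}
$$

Integrating in time and using (19),

$$\limsup_{h\to0}\,(K_Ru_h(t),u_h(t))\le(K_Ru_0,u_0)+C(t,\|u_0\|)R^{-1}.\tag{21}$$

Fix a time $t$ at which (20) holds, and put $d_h=u_h(t)-u(t)$. Then

$$\|d_h\|_2^2=\int(1-\chi_R^2)|d_h|^2-(G_Rd_h,d_h)+(K_Rd_h,d_h).$$

As $h\to0$, the first term tends to zero by (20). The second tends to zero because $G_R$ is compact and $d_h\rightharpoonup0$. The third equals

$$(K_Ru_h(t),u_h(t))-(K_Ru(t),u(t))+o(1).$$

Since $K_R\ge0$, the quantity $\limsup_h\|d_h\|_2^2$ is bounded by the right-hand side of (21). Letting $R\to\infty$ gives

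$$u_h(t)\to u(t)\quad\text{in }H\text{ for a.e. }t\text{ and for }t=0.\tag{22}$$

### 4.4 The limit is a Leray solution

By (22) and dominated convergence, $u_h\to u$ and $w_h\to u$ in $L^2(0,T;H)$. By interpolation, $w_h\to u$ in $L^2(0,T;L^3)$. For $\varphi\in V_c$ we have

$$\int_{|x|>1}L^h_\omega u_h\cdot\varphi=-\int_{|x|>1}u_h\cdot L_\omega^h\varphi .$$

These facts, (16), and the weak convergence of $\nabla u_h$ show that $b_h(w_h,u_h,\varphi)\to b(u,u,\varphi)$ in $\mathcal D'(0,T)$. So $u$ is a weak solution.

Passing to the limit in (19) gives (2) for every $s$ at which (22) holds. Thus $u$ is a Leray solution. ∎

### 4.5 Proof of Theorem 2(a)

Let $f\in D(A)$. Since $L^h_\omega$ is skew for $a$,

$$\langle L_\omega^hFf,Af\rangle=a(L^h_\omega Ff,Ff+Nf)=-a(Ff,L^h_\omega Nf)=(\Delta Ff,L_\omega^hNf).$$

By (6), (11), (13), (14) and (16),

$$\|\Delta Ff\|_2\le C\big(\|Af\|+\mu(f)\big),\qquad\|L^h_\omega Nf\|_2\le C|\omega|\min\{\|\nabla f\|_2,\mu(f)\}.$$

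Hence $|\langle L_\omega^hFf,Af\rangle|\le C|\omega|\mu(f)^2$. Combining this with (14), (17) and $\mu(w_h)\le\mu(u_h)$, we get

$$|b_h(w_h,u_h,Au_h)|\le C\mu(u_h)^3=C\|\nabla u_h\|_2^{3/2}\|Au_h\|^{3/2}.$$

Test (18) with $Au_h$ and apply Young's inequality. The function $y_h=\|\nabla u_h\|_2^2$ satisfies

$$y_h'+\|Au_h\|^2\le C_1y_h^3,\tag{23}$$

where $C_1$ depends only on $\mathcal B$, $m$ and $I$. Set $\kappa=1/(16C_1)$.

Now take $u_0=v_0$ and $y_0=\|\nabla v_0\|_2^2$. We may assume $y_0>0$. As long as $y_h\le2y_0$ on $[0,t]\subset[0,T]$, identity (19) gives

$$C_1\int_0^ty_h^3\le C_1\min\{8Ty_0^3,\ 2y_0^2\|v_0\|^2\}\le8C_1\kappa y_0=\frac{y_0}2 .$$

By (23) and continuity, $y_h(t)+\int_0^t\|Au_h\|^2\le\frac32y_0$ on all of $[0,T]$. So the limit $v$ satisfies (5). By Lemma 4, $v\in L^2(0,T;H^2(\Omega))$.

By (14), (17) and (18), the field $\partial_tu_h+L^h_{\omega_{w_h}}Fu_h$ is bounded in $L^2(0,T;H)$. Its distributional limit is $\partial_tv+L_{\omega_v}Fv$. Since $L_{\omega_v}Nv\in L^\infty(0,T;H)$, we get $D_vv\in L^2(0,T;H)$. So $v$ is strong. ∎

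## 5. Weak–strong uniqueness

We first enlarge the class of test functions.

**Lemma 6.** *Let $u$ be a weak solution on $[0,T]$. Let $f\in L^2(0,T;V)$ be weakly continuous in $H$, let $g\in L^1(0,T;V')$, and suppose that*

$$\frac d{dt}\langle f,\varphi\rangle+a(f,\varphi)+b(u,f,\varphi)=g(\varphi)\qquad(\varphi\in V_c).\tag{24}$$

*If $z\in C([0,T];V)$ and $D_uz\in L^2(0,T;H)$, then*

$$\langle f,z\rangle\Big|_0^t=\int_0^t\big[\langle D_uz,f\rangle+b_0(u,z,f)-a(z,f)+g(z)\big].\tag{25}$$

*Proof.* Suppose first that $z$ is supported in a fixed ball. Then $z\in H^1(0,T;H)$. On fields supported in that ball, $b(u,f,\cdot)$ has norm at most $C\|u\|_{H^1}\|f\|_{H^1}\in L^1(0,T)$. So, by mollification in time, $z$ is an admissible test function in (24):

$$\langle f,z\rangle\Big|_0^t=\int_0^t\big[\langle\partial_tz,f\rangle-a(f,z)-b(u,f,z)+g(z)\big].$$

By (9) and (10), this is (25).

In general, apply this to $N_Rz$. As $R\to\infty$, we have $N_Rz\to z$ in $C([0,T];V)$, and $D_uN_Rz=N_RD_uz\to D_uz$ in $L^2(0,T;H)$. So every term of (25) converges. ∎

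**Proof of Theorem 2(b).** Let $v$ be strong, with pressure $\pi$. Lemma 6 with $u=f=z=v$, together with (12), gives the energy equality.

Let $u$ be a weak solution with $u(0)=v(0)$ that satisfies (2) for $s=0$. In this proof, constants may depend on $\sup_t\|v\|_{H^1}$.

*Step 1: the comparison field.* Define

$$Q=\Lambda_u^T\Lambda_v,\qquad v_1=Nv,\qquad v_2=Fv,\qquad z_2=Q_*v_2,\qquad z=v_1+z_2,\qquad w=u-z .$$

Let $q=|Q-\mathrm{Id}|$, in the Frobenius norm. Then $w(0)=0$, $q(0)=0$ and $\bar w=\bar u-\bar v$. By (8), $D_uQ_*=Q_*D_v$. Hence $z\in C([0,T];V)$ and $D_uz\in L^2(0,T;H)$. Also,

$$(Q-\mathrm{Id})'=-[\omega_u](Q-\mathrm{Id})+(Q-\mathrm{Id})[\omega_v]-[\omega_w].$$

The first two terms on the right are orthogonal to $Q-\mathrm{Id}$. Therefore

$$(q^2)'\le Cq\|w\|.\tag{26}$$

*Step 2: the equation for $z$.* On $\mathbb R^3$ put

$$\gamma=D_vv_2-\Delta v_2+(v-\xi_v)\cdot\nabla v_2+\nabla(\chi\pi).\tag{27}$$

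This field vanishes on $B_2$. By (1), it also vanishes outside $B_3$. By §2.3, $\gamma\in L^2(0,T;L^2)$. Test (27) with $\varphi\in V_c$ and subtract the result from the equation for $v$:

$$\langle\partial_tv_1,\varphi\rangle+a(v_1,\varphi)+b(v,v_1,\varphi)=-(\gamma,\varphi).$$

Apply $Q_*$ to (27) and test again:

$$(D_uz_2,\varphi)+a(z_2,\varphi)+\big((Q_*v-Q\xi_v)\cdot\nabla z_2,\varphi\big)=(Q_*\gamma,\varphi).$$

Adding the two identities shows that $z$ satisfies (24) with

$$g(\varphi)=b(u-v,v_1,\varphi)+\big((u-Q_*v-\xi_u+Q\xi_v)\cdot\nabla z_2,\varphi\big)+\big(\gamma,(Q^T)_*\varphi-\varphi\big).$$

No unbounded coefficient appears here, because $v_1$ vanishes outside $B_3$.

*Step 3: the estimate of $g$.* We have

$$u-v=w+(Q_*v_2-v_2),\qquad u-Q_*v=w-(Q_*v_1-v_1),\qquad\xi_u-Q\xi_v=\xi_w-(Q-\mathrm{Id})\xi_v .$$

By (7),

$$\|u-v\|_{L^2(B_3)}+\|u-Q_*v\|_2+|\xi_u-Q\xi_v|\le C(\|w\|+q).$$

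Apply Hölder's inequality with exponents $(2,3,6)$ to the convective terms, and (7) to the last term of $g$. This gives

$$|g(\varphi)|\le k(t)\,(\|w\|+q)\,\|\varphi\|_{H^1},\qquad k=C\big(1+\|v\|_{H^2(\Omega)}+\|\gamma\|_2\big)\in L^2(0,T).\tag{28}$$

By (9) and density, for a.e. $t$,

$$\langle D_uz,\varphi\rangle+b_0(u,z,\varphi)+a(z,\varphi)=g(\varphi)\qquad(\varphi\in V).\tag{29}$$

*Step 4: the relative energy.* The field $f=2u-z$ satisfies (24) with right-hand side $-g$. Lemma 6 and (29) give

$$\langle2u-z,z\rangle\Big|_0^t=\int_0^t\big[2g(w)-2a(z,2u-z)\big].$$

Subtract this from the energy inequality for $u$. Since $\|w\|^2=\|u\|^2-\langle2u-z,z\rangle$, we obtain

$$\|w(t)\|^2+2\int_0^t\|\nabla w\|_2^2\le-2\int_0^tg(w).$$

By (26), (28) and Young's inequality,

$$\|w(t)\|^2+q(t)^2\le C\int_0^t(1+k^2)\big(\|w\|^2+q^2\big).$$

Gronwall's lemma gives $w=0$ and $Q=\mathrm{Id}$. Hence $u=z=v$. ∎

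## 6. Proof of Theorem 1

Existence was proved in §4. Let $u$ be any Leray solution and put $y=\|\nabla u\|_2^2$, so that $\int_0^\infty y\le E/2$. Let $\mathcal T$ be the set of $s\ge0$ for which $u(s)\in V$ and (2) holds. It has full measure.

By Theorem 2, if $s\in\mathcal T$ and $Ty(s)^2\le\kappa$, then $u$ is strong on $[s,s+T]$. So if $t\in\Sigma$, then $(t-s)y(s)^2\ge\kappa$ for all $s\in\mathcal T$ with $s<t$. This is the first assertion of (c). Integrating it gives

$$\int_{t-r}^ty\ge2\sqrt{\kappa r}\qquad(t\in\Sigma,\ 0<r\le t).\tag{30}$$

**(a)** Taking $r=t$ in (30) gives $t\le E^2/(16\kappa)$. The set of regular times is open, so $\Sigma\cup\{0\}$ is compact.

**(b)** Let $t_1,\dots,t_n$ be a maximal $r$-separated subset of $\Sigma\cap[r,\infty)$. The intervals $(t_j-r,t_j)$ are disjoint. If $U_r$ is their union, then

$$2n\sqrt{\kappa r}\le\int_{U_r}y\le\frac E2 .$$

Hence $|U_r|=nr=O(\sqrt r)$. By absolute continuity, $\int_{U_r}y\to0$, and so $n\sqrt r\to0$. By maximality, $\Sigma$ is covered by $2n+1$ intervals of length $r$.

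**(c)** The right endpoint of each bounded component of $(0,\infty)\setminus\Sigma$ lies in $\Sigma$. Apply (30) there with $r=\ell_j$, and sum over $j$.

**(d)** Let $t\ge E^2/\kappa$. By (a), $u$ is strong on every compact subinterval of $[t/2,\infty)$, so it satisfies the energy equality there. Hence some $s\in[t/2,t]$ has $y(s)\le\|u(t/2)\|^2/t$. Then
$$\|u(s)\|^2y(s)\le E^2/t\le\kappa .$$
So Theorem 2 applies from time $s$ for every $T$, and (5) gives (4). ∎

## 7. Proof of Theorem 3

In this section constants may depend on $u$. Let $P_\varrho$ be the Fourier projection onto $|k|\le\varrho$.

*Step 1: low frequencies.* Fix $t>0$ and $0<\varrho\le1$. Let $\phi_0=P_\varrho\phi_0\in L^2_\sigma$ with $\|\phi_0\|_2=1$. For $0\le s\le t$ put

$$\phi(s,x)=\Lambda_u(s)^T\big(e^{(t-s)\Delta}\phi_0\big)\big(\Lambda_u(s)x+\eta(s)\big).$$

Then $D_u\phi=\xi_u\cdot\nabla\phi-\Delta\phi$. By Bernstein's inequality, $\|\nabla^j\phi\|_\infty\le C\varrho^{3/2+j}$.

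Apply Lemma 6 with $f=u$, $g=0$ and $z=F\phi$. Since $z$ vanishes on $B_2$, all pairings are integrals over $\mathbb R^3$. Writing $F\phi=\phi-N\phi$, we get

$$
\begin{aligned}
(\tilde u(t)-e^{t\Delta}u_0,\phi_0)=(u,\phi)\Big|_0^t={}&\int_0^t(u\cdot\nabla\phi,u)+(u,N\phi)\Big|_0^t\\
&-\int_0^t\big[(ND_u\phi,u)+((u-\xi_u)\cdot\nabla N\phi,u)-a(N\phi,u)\big].
\end{aligned}
$$

We have $|(u\cdot\nabla\phi,u)|\le C\varrho^{5/2}\|u\|^2$ and $|(u,N\phi)|\le C\varrho^{3/2}$. By (6), (11) and Sobolev's inequality, the square bracket is at most

$$C\varrho^{3/2}\big(\|\nabla u\|_2^2+\varrho^2\|\nabla u\|_2+\|\nabla u\|_{L^2(B_3)}\big)$$

in absolute value. Recall that $\int_0^\infty\|\nabla u\|_2^2\le C$, so $\int_0^t\|\nabla u\|_2\le Ct^{1/2}$.

Take $\varrho=\lambda t^{-1/2}$, with $\lambda\ge1$ and $t\ge\lambda^2$. Taking the supremum over $\phi_0$ gives

$$\|P_\varrho(\tilde u(t)-e^{t\Delta}u_0)\|_2\le C_\lambda\delta(t),\tag{31}$$

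where

$$\delta(t)=t^{-3/4}\Big(1+\int_0^t\|\nabla u\|_{L^2(B_3)}\Big)+t^{-5/4}\int_0^t\|u\|^2 .$$

The energy inequality alone gives $\delta(t)=O(t^{-1/4})$.

*Step 2: high frequencies.* By (4), for large $t$,

$$\|(1-P_\varrho)\tilde u(t)\|_2\le\varrho^{-1}\|\nabla u(t)\|_2\le2\lambda^{-1}\|u(t/2)\|.\tag{32}$$

Fix $\lambda$ large enough. Then (31) and (32) give, for large $t$,

$$\|u(t)\|\le\tfrac14\|u(t/2)\|+C\|e^{t\Delta}u_0\|_2+C\delta(t).\tag{33}$$

Taking the upper limit shows that $\|u(t)\|\to0$.

*Step 3: rates.* Suppose the last two terms of (33) are $O(t^{-\beta})$ with $0<\beta\le3/4$. Since $2^\beta/4<1$, iterating (33) gives $\|u(t)\|=O(t^{-\beta})$.

We first apply this with $\beta=\min\{\alpha,1/4\}$. By (13) and (4),

$$\int_t^{2t}\|\nabla u\|_{L^2(B_3)}\le Ct^{1/2}\Big(\int_t^\infty\|Au\|^2\Big)^{1/2}\le C\|u(t/2)\|=O(t^{-\beta}).$$

Summing over dyadic intervals gives

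$$\int_0^\infty\|\nabla u\|_{L^2(B_3)}<\infty.\tag{34}$$

Hence $\delta(t)=O(t^{-1/4-2\beta})$. Now $\frac14+2\beta=\min\{\frac14+2\alpha,\frac34\}\ge\alpha$, with strict inequality if $\alpha<3/4$. A second application of (33) gives $\|u(t)\|=O(t^{-\alpha})$. The gradient bound follows from (4).

Let $\alpha<3/4$, so that $\delta(t)=o(t^{-\alpha})$. We also have
$$\|(1-P_\varrho)e^{t\Delta}u_0\|_2\le e^{-\lambda^2/2}\|e^{t\Delta/2}u_0\|_2 .$$
Together with (31) and (32), this gives

$$\limsup_{t\to\infty}\,t^\alpha\|\tilde u(t)-e^{t\Delta}u_0\|_2\le C/\lambda$$

for every $\lambda\ge1$, with $C$ independent of $\lambda$. So the upper limit is zero.

*Step 4: the body.* Since $|\omega_u|\le C\|\nabla u\|_{L^2(\mathcal B)}$, estimate (34) shows that $\Lambda_u'$ is integrable on $(0,\infty)$. By (14) and (4),

$$\int_t^{2t}|\xi_u|\le C\,t^{3/4}\sup_{[t,2t]}\|\nabla u\|_2^{1/2}\,\Big(\int_t^\infty\|Au\|^2\Big)^{1/4}=O(t^{1/4-\alpha}).$$

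If $\alpha>1/4$, this is summable over dyadic intervals, so $\eta'$ is integrable. ∎
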